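\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ret}{Ret}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\mathcal E}
\newcommand{\lge}{\lvert\log\varepsilon\rvert}

\title[Optimal Pathwise Error Bounds for Random Walks]{Optimal Pathwise Error Bounds for Random Walks on Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a compact Riemannian manifold, random walks whose steps are computed with a retraction are known to converge in distribution to a diffusion, which is Brownian motion for second-order retractions. We determine the speed of this convergence on path space. A walk with stepsize $\eps$ can be coupled with its limit so that the uniform distance on bounded time intervals is of order $\eps\lge$, with exponential tails as in the Koml\'os--Major--Tusn\'ady theorem. No coupling attains a smaller order. The same rate holds in every $L^p$ for walks driven by arbitrary bounded i.i.d.\ increments, even if the limit is degenerate.
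\end{abstract}
\maketitle

\section{Introduction}

A simple way to sample paths of Brownian motion on a Riemannian manifold is to take many short steps in random directions. For steps along geodesics, this is justified by J{\o}rgensen's invariance principle~\cite{jorgensen}. Schwarz, Herrmann, Sturm, and Wardetzky~\cite{shsw} replaced the exponential map by a \emph{retraction}, which is much cheaper to evaluate. They proved that the resulting walks converge in distribution and identified the limit. Their proof rests on convergence of generators and does not say how small the stepsize $\eps$ must be in order to reach a given accuracy.

In Euclidean space this question is settled by the theorem of Koml\'os, Major, and Tusn\'ady (KMT)~\cite{kmt}, extended to higher dimensions by Einmahl~\cite{einmahl} and Zaitsev~\cite{zaitsev}: the walk can be kept within distance $O(\eps\lge)$ of a Brownian path. This does not transfer to a manifold by rolling both paths onto it, because rolling is not continuous in the uniform norm. Nor do the usual martingale estimates apply, because the KMT coupling looks into the future.

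We prove that the KMT estimate, including its exponential tails, nevertheless holds for the walks of~\cite{shsw} on every compact manifold and for every retraction, see Theorem~\ref{thm:main}. Together with a matching lower bound, this gives the exact order of the Prokhorov distance and of all Wasserstein distances on path space. We then remove the rotational symmetry of the steps and the ellipticity of the limit, and obtain the same rate in every $L^p$, see Theorem~\ref{thm:general}.

The closest quantitative results that we know of are the following. For geodesic walks with non-Gaussian steps, Cheng, Zhang, and Sra~\cite{czs} bound the $1$-Wasserstein distance \emph{at a single time} by $\eps^{1/3}$, up to logarithms. For Markov chains in Euclidean space with smooth step densities and an elliptic limit, Konakov, Kucher, and Mammen~\cite{kkm} couple entire paths; their bound is informative for accuracies coarser than $\eps^{1/3}$. Both papers allow the step law to depend on the position in a more general way than we do, and~\cite{kkm} allows H\"older coefficients. Kifer~\cite{kifer} and Friz and Kifer~\cite{frizkifer} treat dependent increments and obtain a small power of $\eps$. Bharath, Lewis, Sharma, and Tretyakov~\cite{blst} prove errors of order $\eps^2$ on compact manifolds, but for expectations of smooth functions of the position rather than for paths.

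A different line of work concerns schemes with \emph{Gaussian} increments, which come with a natural coupling to the limit. For the geometric Euler--Maruyama scheme, see~\cite{czs,zhan}. Cruzeiro, Malliavin, and Thalmaier~\cite{cmt} observed that rotating the noise removes the L\'evy area from the leading error in the elliptic case, and Davie~\cite{daviekmt} used a dyadic KMT construction to approximate L\'evy areas, see also~\cite{flintlyons}. These results do not cover bounded steps, on which the efficiency of retractions depends.

Our two proofs share one dyadic coupling. For Theorem~\ref{thm:main} we apply it in normal coordinates on blocks of about $1/\eps$ steps. At this block length, curvature and the non-Gaussian shape of the block sum both cause nearly centered errors of order $\eps^{3/2}$, and $1/\eps$ such errors add up to $O(\eps)$. For Theorem~\ref{thm:general} we turn the Brownian path into the walk one dyadic scale at a time. Each single replacement is adapted to the blocks of its own scale and costs $O(\eps)$. Tools taken from elsewhere are credited where they are used.

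\section{Pathwise error of retraction-based walks}\label{sec:results}

Let $(M,g)$ be a compact connected Riemannian manifold without boundary, of dimension $m\ge1$ and with distance $d$. A \emph{retraction} is a smooth map $\Ret$ from a neighborhood of the zero section of $TM$ to $M$ such that the curve $\tau\mapsto\Ret_x(\tau v)$ starts at $x$ with velocity $v$. The covariant acceleration $Q_x(v)$ of this curve at $\tau=0$ is quadratic in $v$. The retraction has \emph{second order} if $Q=0$.

Fix a smooth vector field $V$ and a point $x_0$. The walk of~\cite{shsw} is
\begin{equation}\label{eq:walk}
X_0=x_0,\qquad X_k=\Ret_{X_{k-1}}\bigl(\eps v_k+\eps^2V(X_{k-1})\bigr),
\end{equation}
where, given the past, $v_k$ is uniform on the sphere of radius $\sqrt m$ in $T_{X_{k-1}}M$. For smooth $f$, Taylor's formula at $X_{k-1}$ gives
\begin{equation}\label{eq:taylor}
\begin{split}
f(X_k)-f(X_{k-1})={}&\eps\,df(v_k)+\eps^2\bigl[\tfrac12\Hess f(v_k,v_k)+df\bigl(\tfrac12Q(v_k)+V\bigr)\bigr]\\
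&+O(\eps^3\|f\|_{C^3}).
\end{split}
\end{equation}
The square bracket has conditional mean $Lf(X_{k-1})$, where
\[
L=\tfrac12\Delta_g+b,\qquad b=\tfrac12\operatorname{trace}Q+V .
\]
Let $Z$ be the $L$-diffusion started at $x_0$. Theorem~2.2 of~\cite{shsw}, with the remark on drift that follows it, states that $(X_{\lfloor t/\eps^2\rfloor})_{t\ge0}$ converges to $Z$ in distribution. Given a coupling of the two processes, we measure the error by
\[
\err_T=\sup_{0\le t\le T}d\bigl(X_{\lfloor t/\eps^2\rfloor},Z_t\bigr).
\]

\begin{theorem}\label{thm:main}
For all sufficiently small $\eps$ there is a coupling of $X$ and $Z$ such that, for every $T>0$,
\begin{equation}\label{eq:main}
\E\exp(\lambda\,\err_T/\eps)\le\eps^{-C}.
\end{equation}
The constants $\lambda,C>0$ depend only on $(M,g)$, $\Ret$, $V$, and $T$. In particular,
\[
\P\bigl(\err_T>\eps\,(C\lambda^{-1}\lge+s)\bigr)\le e^{-\lambda s}\qquad\text{for all }s\ge0 .
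\]
\end{theorem}

The logarithm cannot be removed.

\begin{proposition}\label{prop:lower}
There is $c>0$ such that, for every $T>0$, the infimum of $\P(\err_T\ge c\,\eps\lge)$ over all couplings tends to $1$ as $\eps\to0$.
\end{proposition}

Both statements are proved in Section~\ref{sec:couplings}. For the uniform metric on paths over $[0,T]$, the $p$-Wasserstein distance between walk and diffusion is the infimum of $\|\err_T\|_p$ over all couplings. The Prokhorov distance is the infimum of those $\delta$ for which some coupling satisfies $\P(\err_T>\delta)\le\delta$.

\begin{corollary}
For $T>0$ and $1\le p<\infty$, both distances lie between two positive multiples of $\eps\lge$ as $\eps\to0$. In particular, sampling Brownian paths on $[0,T]$ to accuracy $\delta$ by~\eqref{eq:walk} with a second-order retraction takes a number of steps of exact order $\delta^{-2}(\log\delta)^2$.
\end{corollary}

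\begin{proof}
For the upper bounds, integrate the tail estimate of Theorem~\ref{thm:main}, or take $s=\lambda^{-1}\lge$. The lower bounds follow from Proposition~\ref{prop:lower}. The number of steps is $\lfloor T/\eps^2\rfloor$.
\end{proof}

\begin{remark}
The retraction enters the proofs only through~\eqref{eq:taylor}. Thus any measurable rule with $d(\Ret_xv,\Exp_xv)\le C|v|^3$ is also covered, with $Q=0$. This allows an implementation to switch between charts.
\end{remark}

\subsection{General increments}
Let $\sigma_1,\dots,\sigma_q$ be arbitrary smooth vector fields on $M$. Let $\xi_1,\xi_2,\dots$ be bounded i.i.d.\ vectors in $\R^q$ with mean zero and identity covariance. Consider the walk~\eqref{eq:walk} with
\begin{equation}\label{eq:general}
v_k=\sigma(X_{k-1})\xi_k:=\sum_{a=1}^q\xi_k^a\,\sigma_a(X_{k-1}).
\end{equation}
The bracket in~\eqref{eq:taylor} now has conditional mean $Lf(X_{k-1})$ with
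\[
L=\tfrac12\sum_{a=1}^q\sigma_a^2+\sigma_0,\qquad
\sigma_0=V+\tfrac12\sum_{a=1}^q\bigl(Q(\sigma_a)-\nabla_{\sigma_a}\sigma_a\bigr).
\]
If $H$ is a Brownian motion in $\R^q$, then $L$ generates the solution of
\begin{equation}\label{eq:sde}
dY=\sigma_0(Y)\,dt+\sum_{a=1}^q\sigma_a(Y)\circ dH^a .
\end{equation}

\begin{theorem}\label{thm:general}
The sequence $(\xi_k)$ can be coupled with a Brownian motion $W$, in a way that depends only on the law of $\xi_1$, so that the following holds. Let $X$ be given by~\eqref{eq:walk} and~\eqref{eq:general}, and let $Z$ solve~\eqref{eq:sde} with $Z_0=x_0$ and $H_t=\eps W_{t/\eps^2}$. Then, for all $T>0$, $1\le p<\infty$, and sufficiently small $\eps$,
\[
\|\err_T\|_p\le C\,\eps\lge ,
\]
with $C$ independent of $\eps$. If $\sigma(x_0)\ne0$, then Proposition~\ref{prop:lower} holds for these walks as well.
\end{theorem}

The increments may be skewed or lattice-valued. No ellipticity or bracket condition is imposed, so $L$ may be a sub-Laplacian; see~\cite{hnssw} for convergence in distribution of sub-Riemannian walks. The proof applies unchanged to the Euler scheme with increments $\eps\xi_k$ in Euclidean space, if the coefficients and all their derivatives are bounded.

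\subsection{Two obstructions}
The Euclidean KMT theorem gives an error of order $\eps\log(T/\eps^2)$ for all large $T$ at once. This is false for retraction-based walks. On $\R/2\pi\mathbb Z$ take $V=0$ and the second-order retraction $\Ret_x(v)=x+v+v^4$. If $\err_T\le1$, then the lifts of $X$ and $Z$ to $\R$ also stay within distance $1$. At time $T=\eps^{-5}$, however, their means differ by about $\eps^{-3}$, while their standard deviations are about $\eps^{-5/2}$. Hence $\P(\err_T>1)\to1$ under any couplings.

Second, the exponential estimate~\eqref{eq:main} is false in the generality of Theorem~\ref{thm:general}. On $(\R/2\pi\mathbb Z)^2$ take $x_0=0$, $V=0$, $q=1$, random signs $\xi_k$, and
\[
\sigma_1(x^1,x^2)=(1,\chi(x^2)),\qquad \Ret_x(v)=x+v+(0,(v^1)^4),
\]
where $\chi$ is smooth and periodic with $\chi(y)=y$ on $[-1,1]$. The second coordinate of $Z$ vanishes identically. Until it exceeds $1$, that of the walk satisfies $y_k=(1+\eps\xi_k)y_{k-1}+\eps^4$, so $y_k\ge\eps^4\exp(\eps\sum_{i\le k}\xi_i-2)$ for $1\le k\le\eps^{-2}$. Therefore $\err_1\ge1$ whenever $\eps\sum_{i\le\eps^{-2}}\xi_i\ge5\lge$. By Stirling's formula, this event has probability at least $\exp(-C\lge^2)$, which is incompatible with~\eqref{eq:main}.

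\section{Couplings}\label{sec:couplings}

Constants $c,C>0$ may change from line to line and never depend on $\eps$. They do not depend on the exponent $p\ge2$ unless written as $C_p$. We repeatedly use that a bound $\|A\|_p\le Cp$ for all $p$ implies $\E e^{c|A|}\le2$. Couplings, frames, and geodesics that depend on parameters are chosen measurably.

We also use the superposition principle \cite[Theorem~8.2.1]{ags}. Let $(\mu_\theta)_{0\le\theta\le a}$ be a weakly continuous curve of probability measures on $\R^q$ with $\partial_\theta\mu_\theta+\operatorname{div}(w_\theta\mu_\theta)=0$ and $\iint|w_\theta|^s\,d\mu_\theta\,d\theta<\infty$ for some $s>1$. Then the $\mu_\theta$ are the marginals of a random integral curve $(U_\theta)$ of $w$. Consequently, a single coupling of $\mu_0$ and $\mu_a$ satisfies
\begin{equation}\label{eq:flow}
\|U_0-U_a\|_p\le\int_0^a\|w_\theta\|_{L^p(\mu_\theta)}\,d\theta\qquad\text{for all }p .
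\end{equation}

\subsection{A dyadic coupling in Euclidean space}
We need more structure than the statement of the multidimensional KMT theorem provides, so we construct the coupling directly. The first lemma follows the interpolation method of~\cite{lnp,bonis}, with the dependence on $p$ tracked as in~\cite{fangkoike}.

\begin{lemma}\label{lem:signs}
Let $v_1,\dots,v_n\in\R^q$ satisfy $|v_i|\le C$, and put $N=2n$ and $\Sigma=\sum v_iv_i^T$. If $\eta_i$ are independent uniform signs, then $D=\sum\eta_iv_i$ can be coupled with $G\sim\mathcal N(0,N\,\Id)$ so that
\[
\|D-G\|_p\le C\bigl(p+\sqrt{p/N}\,|\Sigma-N\,\Id|\bigr)\qquad\text{for all }p .
\]
\end{lemma}

\begin{proof}
Let $\zeta$ be an independent standard Gaussian vector and $Y_\theta=D\cos\theta+\sqrt N\zeta\sin\theta$ for $0\le\theta\le\pi/2$. We apply~\eqref{eq:flow} to the laws of $Y_\theta$. With $r=\sqrt N\tan\theta$, the velocity is
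\[
w_\theta(Y_\theta)=\E[\partial_\theta Y_\theta\mid Y_\theta]=-\sin\theta\;\E[D-N\zeta/r\mid Y_\theta].
\]
Since $\|\partial_\theta Y_\theta\|_p\le C\sqrt{pN}$, the range $r\le\sqrt p$, where $\theta\le\sqrt{p/N}$, contributes at most $Cp$.

Let $r>\sqrt p$. Given $Y_\theta$ and all signs except $\eta_i$, one observes $\eta_iv_i+r\zeta$. By Bayes' formula, the conditional mean of $\eta_i$ is then $\tanh(v_i\cdot\zeta/r+\eta_i|v_i|^2/r^2)$. Using $|\tanh u-u|\le|u|^3$, we may therefore replace $D-N\zeta/r$ inside the conditional expectation by
\[
\frac{(\Sigma-N\,\Id)\zeta}{r}+\frac1{r^2}\sum_i\eta_i|v_i|^2v_i+O\Bigl(\frac{N(1+|\zeta|)^3}{r^3}\Bigr).
\]
Up to constants, the three terms have $L^p$ norms at most $\sqrt p\,|\Sigma-N\,\Id|/r$, $\sqrt{pN}/r^2$, and $Np^{3/2}/r^3$. We integrate these over $r>\sqrt p$ against $\sin\theta\,d\theta=\sqrt N\,r(N+r^2)^{-3/2}dr$. The results are at most $\sqrt{p/N}\,|\Sigma-N\,\Id|$, $1$, and $p$, respectively.
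\end{proof}

Let $(\xi_i)$ be as in Theorem~\ref{thm:general} and $S_k=\xi_1+\dots+\xi_k$. Below, $I$ denotes a dyadic interval $(k2^j,(k+1)2^j]$ with $k\in\mathbb N_0$, $j\in\mathbb Z$, and halves $I^-,I^+$. Let $\Lambda_I$ be the symmetric tent function on $I$ of height $1/2$. Put $S(I)=\sum_{i\in I}\xi_i$ for $|I|\ge1$ and $D_I=S(I^-)-S(I^+)$ for $|I|\ge2$.

For independent $G_I\sim\mathcal N(0,|I|\,\Id)$, L\'evy's series $W=\sum_IG_I\Lambda_I$ is a Brownian motion. If $\ell$ is a power of two, then $W$ and the linear interpolation $\bar S$ of $S$ satisfy, for $0\le s\le\ell$,
\begin{equation}\label{eq:schauder}
W_s=\frac s\ell W_\ell+\sum_{I\subset(0,\ell]}G_I\Lambda_I(s),\qquad
\bar S_s=\frac s\ell S_\ell+\sum_{I\subset(0,\ell],\,|I|\ge2}D_I\Lambda_I(s).
\end{equation}
We write $e_I=D_I-G_I$ and
\[
\Gamma_\ell=\max_{1\le k\le\ell}\ \sum_{I\ni k,\ 2\le|I|\le\ell}|e_I| .
\]

\begin{proposition}\label{prop:dyadic}
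The independent vectors $G_I$ can be coupled with $(\xi_i)$ so that the following holds for all $j\ge0$ and all powers of two $\ell\ge2$.
\begin{enumerate}
\item[(i)] The family $(G_I)_{|I|\le2^j}$ is independent of the pair $\bigl((S(I))_{|I|=2^j},(G_I)_{|I|>2^j}\bigr)$. The collections $\bigl((\xi_i)_{i\in I},(G_{I'})_{I'\subset I}\bigr)$ with $|I|=2^j$ are i.i.d.
\item[(ii)] $\E[e_I\mid S(I)]=0$, $\|e_I\|_p\le Cp$, and $\|S_\ell-W_\ell\|_p\le Cp$.
\item[(iii)] $\E\exp(c\,\Gamma_\ell)\le\ell^C$ and $\E\exp\bigl(c\sup_{s\le\ell}|S_{\lfloor s\rfloor}-W_s|\bigr)\le\ell^C$.
\end{enumerate}
\end{proposition}

The last estimate on its own is a case of Zaitsev's theorem~\cite{zaitsev}, and the dyadic scheme is that of~\cite{kmt}. Conditioning on the multiset of increments appears in~\cite{bg}, and Wasserstein bounds are combined with the dyadic scheme in~\cite{fsww}.

\begin{proof}
\emph{One interval.} Let $|I|=N=2n$, let $\mathcal M_I$ be the multiset of the increments in $I$, and put
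\[
\Theta(I)=\sum_{i\in I}(\xi_i,\ \xi_i\xi_i^T-\Id),\qquad\kappa_I=|\Theta(I)|^2/|I| .
\]
Pair the $i$th increment of $I^-$ with the $i$th increment of $I^+$. Given these $n$ unordered pairs, $D_I$ is a sum as in Lemma~\ref{lem:signs}, where the $v_i$ are the differences within the pairs. The lemma yields a vector $G\sim\mathcal N(0,N\,\Id)$ that is independent of the unordered pairs, and hence of $\mathcal M_I$.

Given $\mathcal M_I$, the increments are in uniformly random order, so
\[
\E[\Sigma\mid\mathcal M_I]=\frac1{N-1}\Bigl(N\sum_{i\in I}\xi_i\xi_i^T-S(I)S(I)^T\Bigr)=N\,\Id+O(1+|\Theta(I)|).
\]
A transposition changes $\Sigma$ by at most $C$. By Maurey's concentration inequality for permutations~\cite{maurey}, $\Sigma$ is within $C\sqrt{pN}$ of this mean in conditional $L^p$. Therefore
\begin{equation}\label{eq:node}
\E\bigl[|D_I-G|^p\mid\mathcal M_I\bigr]^{1/p}\le C(p+\sqrt{p\kappa_I})\le C(p+\kappa_I).
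\end{equation}

\emph{All intervals.} Given $(\xi_i)$, sample the $G_I$ independently. For $|I|\ge2$ use the conditional law of $G$ given $(\mathcal M_{I^-},\mathcal M_{I^+})$, and for $|I|\le1$ use $\mathcal N(0,|I|\,\Id)$. Both $D_I$ and $\mathcal M_I$ are functions of $(\mathcal M_{I^-},\mathcal M_{I^+})$. Hence $G_I$ is independent of $\mathcal M_I$, and $e_I$ satisfies~\eqref{eq:node}.

Let $\mathcal H_j$ be generated by the $\mathcal M_I$ with $|I|=2^j$ and the $G_I$ with $|I|>2^j$. The conditional law of these $G_I$ given $(\xi_i)$ depends only on these multisets. Thus, for $j\ge1$ and given $\mathcal H_j$, the triples $(\mathcal M_{I^-},\mathcal M_{I^+},G_I)$ with $|I|=2^j$ are independent, and each has its conditional law given $\mathcal M_I$. In particular, the $G_I$ with $|I|=2^j$ are independent Gaussians and are independent of $\mathcal H_j$. Moreover, $\mathcal H_{j-1}$ contains both $\mathcal H_j$ and these triples. Downward induction on $j$ shows that all $G_I$ are independent and proves the first part of~(i). The second part holds by construction.

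Exchanging the halves of $I$ gives $\E[D_I\mid S(I)]=0$, so $\E[e_I\mid S(I)]=0$. Hoeffding's inequality gives $\|\kappa_I\|_p\le Cp$, so $\|e_I\|_p\le Cp$. Telescoping $2^{-j}S_{2^j}$ and using the law of large numbers, we find
\[
S_\ell-W_\ell=\sum_{j:\,2^j>\ell}\ell\,2^{-j}e_{(0,2^j]} .
\]
This completes~(ii).

\emph{Sums along a branch.} Let $\ell=2^K$, fix $k\le\ell$, and let $I_j\ni k$ have length $2^j$. For small $c$, summing the exponential series in~\eqref{eq:node} gives
\[
\E\bigl[e^{2c|e_{I_j}|}\mid\mathcal H_j\bigr]\le\phi_j:=Ce^{Cc\,\kappa_{I_j}} .
\]
Successive conditioning on $\mathcal H_1,\dots,\mathcal H_K$ shows that $\prod_{j=1}^Ke^{2c|e_{I_j}|}/\phi_j$ has mean at most $1$. By Cauchy--Schwarz,
\[
\E\exp\Bigl(c\sum_{j=1}^K|e_{I_j}|\Bigr)\le\Bigl(\E\prod_{j=1}^K\phi_j\Bigr)^{1/2}.
\]
With $I_{-1}=\emptyset$, the variables $\omega_i=2^{-i/2}|\Theta(I_i\setminus I_{i-1})|$ are independent and uniformly sub-Gaussian, and $\sqrt{\kappa_{I_j}}\le\sum_{i=0}^j2^{-(j-i)/2}\omega_i$. Young's convolution inequality gives $\sum_j\kappa_{I_j}\le C\sum_{i=0}^K\omega_i^2$. Hence $\E\prod\phi_j\le C^K$ for small $c$, and summing over $k$ proves the bound on $\Gamma_\ell$.

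Finally, by~\eqref{eq:schauder}, $\sup_{s\le\ell}|S_{\lfloor s\rfloor}-W_s|$ is at most $C+|S_\ell-W_\ell|+\Gamma_\ell$ plus the largest uniform norm of $\ell$ standard Brownian bridges. H\"older's inequality completes~(iii).
\end{proof}

\subsection{Spherical increments}
In this subsection, $\xi_i$ is uniform on the sphere of radius $\sqrt m$ in $\R^m$. For $m\ge2$ the endpoints can be matched much more closely than the paths. The passage from Edgeworth expansions to Wasserstein bounds is in the spirit of~\cite{daviepoly}, and the transport estimate below is that of~\cite{ledoux}.

\begin{lemma}\label{lem:endpoint}
Let $m\ge2$. For every sufficiently large power of two $\ell$, the walk $S$ can be coupled with a Brownian motion $W$ on $[0,\ell]$ so that
\[
\E\exp\Bigl(c\sup_{s\le\ell}|S_{\lfloor s\rfloor}-W_s|\Bigr)\le\ell^C,\qquad
\|S_\ell-W_\ell\|_p\le Cp,\qquad\|S_\ell-W_\ell\|_4\le C\ell^{-1/2}.
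\]
\end{lemma}

\begin{proof}
Let $\gamma$ be the standard Gaussian measure, $\varphi$ its density, and $\mu$ the law of $S_\ell/\sqrt\ell$. We first show that the $4$-Wasserstein distance $\mathcal W_4(\mu,\gamma)$ is at most $C/\ell$.

The characteristic function of $\xi_1$ is $O(|t|^{-(m-1)/2})$, so some power of it is integrable. By \cite[Theorem~19.2]{br}, for each integer $s\ge3$ the density of $\mu$ then differs from its Edgeworth expansion up to order $\ell^{-(s-2)/2}$ by at most $C\ell^{-(s-2)/2}(1+|x|)^{-s}$. The term of order $\ell^{-1/2}$ vanishes by symmetry. Taking $s=m+10$, we can write the density as
\[
(1+\pi_\ell/\ell)\varphi+r_\ell,\qquad\int(1+|x|^4)|r_\ell|\,dx\le C\ell^{-4},
\]
where the polynomials $\pi_\ell$ have bounded degrees and coefficients. Since the density is nonnegative, replacing $1+\pi_\ell/\ell$ by its positive part does not increase the remainder. Let $f$ be this positive part, normalized so that $\int f\,d\gamma=1$. Then $\|f-1\|_{L^4(\gamma)}\le C/\ell$. Leaving the common mass of $\mu$ and $f\gamma$ in place gives
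\[
\mathcal W_4(\mu,f\gamma)^4\le8\int|x|^4\,d|\mu-f\gamma|\le C\ell^{-4}.
\]
Let $P_t$ be the Ornstein--Uhlenbeck semigroup and $F=\int_0^\infty\nabla P_t(f-1)\,dt$. Then $\operatorname{div}(F\varphi)=-(f-1)\varphi$. By Mehler's formula, $\nabla P_t$ has norm at most $C(e^{2t}-1)^{-1/2}$ on $L^4(\gamma)$, so $\|F\|_{L^4(\gamma)}\le C/\ell$. Apply~\eqref{eq:flow} to $\mu_\theta=(1-\theta+\theta f)\gamma$ and $w_\theta=F/(1-\theta+\theta f)$; its hypothesis holds with exponent $3/2$. We obtain
\[
\mathcal W_4(f\gamma,\gamma)\le\int_0^1(1-\theta)^{-3/4}\,\|F\|_{L^4(\gamma)}\,d\theta\le C/\ell .
\]

Now let $G\sim\mathcal N(0,\ell\,\Id)$ be the function of $S_\ell$ that keeps the direction and rearranges the radius monotonically. Both laws are rotation invariant, $|x-y|\ge\bigl||x|-|y|\bigr|$, and monotone couplings on the line are optimal for convex costs. Hence this coupling is optimal for every $\mathcal W_p$ at once. It satisfies $\|S_\ell-G\|_4\le C\ell^{-1/2}$ by the above, and $\|S_\ell-G\|_p\le Cp$ by Proposition~\ref{prop:dyadic}(ii).

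Take $W$ from that proposition and replace it by $W_s+(s/\ell)(G-W_\ell)$. By~(i), the bridge $W_s-(s/\ell)W_\ell$ is independent of $S_\ell$, so the new process is a Brownian motion. Since $\|G-W_\ell\|_p\le Cp$, the estimate in~(iii) persists.
\end{proof}

Next we compare a block of steps on $M$ with a walk in one tangent space, as is also done in~\cite{czs}. Let $\ell$ be the power of two in $(1/(2\eps),1/\eps]$. Fix $r\in(0,1)$ such that $2r$ is less than the injectivity radius. For a linear isometry $u:\R^m\to T_xM$, let $\psi_u:M\to\R^m$ be the normal coordinate map $u^{-1}\Exp_x^{-1}$, multiplied by a fixed smooth radial cutoff that equals $1$ on $B(x,r)$ and vanishes outside $B(x,2r)$.

\begin{lemma}\label{lem:local}
The walk $X$ started at $x$ can be coupled with $S$ so that
\[
\rho=\max_{k\le\ell}d(x,X_k),\qquad R_k=\psi_u(X_k)-\eps S_k-k\eps^2u^{-1}b(x)
\]
satisfy, uniformly in $x$ and $u$,
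\[
\|\rho\|_p\le C\sqrt{p\eps},\qquad
\bigl\|\max_{k\le\ell}|R_k|\bigr\|_p\le C\min\{(p\eps)^{3/2},p\eps\},\qquad|\E R_\ell|\le C\eps^2 .
\]
The same holds for the diffusion started at $x$, with $Z_{s\eps^2}$ and a Brownian motion $W_s$, $s\in[0,\ell]$, in place of $X_k$ and $S_k$.
\end{lemma}

\begin{proof}
Martingale differences $\delta_i$ satisfy $\|\max_k|\sum_{i\le k}\delta_i|\|_p^2\le Cp\sum_i\|\delta_i\|_p^2$, by~\cite{rio} and Doob's inequality. The analogous bound for It\^o integrals follows by approximation. Applying this and~\eqref{eq:taylor} to the coordinates of an embedding of $M$ gives the bound on $\rho$.

For $y\in B(x,r)$ let $u(y)$ be the parallel transport of $u$ along the radial geodesic. Elsewhere, let $u(y)$ be any measurable orthonormal frame. The vectors $\xi_k=u(X_{k-1})^{-1}v_k$ are i.i.d.\ and uniform on the sphere. Write $\psi=\psi_u$. The standard expansions in normal coordinates give, on all of $M$,
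\[
|d\psi_y\circ u(y)-\Id|\le Cd(x,y)^2,\qquad|L\psi(y)-L\psi(x)|\le Cd(x,y),
\]
and $L\psi(x)=u^{-1}b(x)$. By~\eqref{eq:taylor},
\begin{align*}
R_k-R_{k-1}={}&\eps\bigl(d\psi\circ u(X_{k-1})-\Id\bigr)\xi_k+\eps^2N_k\\
&+\eps^2\bigl(L\psi(X_{k-1})-L\psi(x)\bigr)+O(\eps^3),
\end{align*}
where the $N_k$ are bounded martingale differences. Hence
\[
\bigl\|\max_{k\le\ell}|R_k|\bigr\|_p\le C\bigl(\sqrt{p\ell}\,p\eps^2+\sqrt{p\ell}\,\eps^2+\eps\sqrt{p\eps}+\eps^2\bigr)\le C(p\eps)^{3/2}.
\]
For $p\eps>1$, boundedness of $\psi$ gives the better bound $C+C\sqrt{p\eps}\le Cp\eps$. Applying~\eqref{eq:taylor} to $L\psi$ shows that $|\E L\psi(X_k)-L\psi(x)|\le Ck\eps^2\le C\eps$, and therefore $|\E R_\ell|\le C\eps^2$.

Realize $Z$ through its horizontal lift $U$ to the orthonormal frame bundle, driven by a Brownian motion $B$, see~\cite{hsu}. By L\'evy's characterization, $W_s=\eps^{-1}\int_0^{s\eps^2}u(Z_t)^{-1}U_t\,dB_t$ is a Brownian motion. The same argument now applies with It\^o's formula in place of~\eqref{eq:taylor}.
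\end{proof}

The blocks will be joined by parallel transport, as in the usual couplings of geodesic random walks~\cite{kuwada,czs}. The following standard estimate also holds on the cut locus.

\begin{lemma}\label{lem:jacobi}
Let $\alpha:[0,1]\to M$ be a minimizing geodesic from $x$ to $y$, let $(u_s)$ be a parallel orthonormal frame along it, and put $z=u_0^{-1}\dot\alpha(0)$. For $|a|,|a'|\le1$,
\[
d\bigl(\Exp_x(u_0a),\Exp_y(u_1a')\bigr)\le|z+a'-a|+C(|a|+|a'|)^2(|z|+|a'-a|).
\]
\end{lemma}

\begin{proof}
Put $F(s,\tau)=\Exp_{\alpha(s)}\bigl(\tau u_s(a+s(a'-a))\bigr)$. For fixed $s$, express the Jacobi field $J=\partial_sF$ in the parallel frame along $F(s,\cdot)$ that extends $u_s$. Then $J(0)=z$, $J'(0)=a'-a$, and $|J''|\le C(|a|+|a'|)^2|J|$. Thus the right-hand side above bounds $|J(1)|$, and hence the length of $F(\cdot,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
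Let $m\ge2$. We construct the coupling on consecutive blocks of $\ell$ steps, that is, of duration $h=\ell\eps^2\in(\eps/2,\eps]$.

Suppose that a block starts with the walk at $x$ and the diffusion at $y$. Choose $u_0,u_1,z$ as in Lemma~\ref{lem:jacobi}. Lemma~\ref{lem:local} gives a joint law of $(X,S)$ for the frame $u_0$, and a joint law of $(W,Z)$ for the frame $u_1$. Glue them along the joint law of $(S,W)$ from Lemma~\ref{lem:endpoint}. Given the past of both processes, each of them has the correct law on the new block, so the concatenation is a coupling of $X$ and $Z$.

We first estimate one block, conditionally on $(x,y)$ and with time counted from its start. Denote the two remainders of Lemma~\ref{lem:local} by $R,R'$ and the sum of the two radii by $\rho$. Then
\[
\psi_{u_1}(Z_h)-\psi_{u_0}(X_\ell)=w+h\bigl(u_1^{-1}b(y)-u_0^{-1}b(x)\bigr),
\]
where $w=\eps(W_\ell-S_\ell)+R'_\ell-R_\ell$. The second summand has norm at most $C\eps|z|$, and Lemmas~\ref{lem:endpoint} and~\ref{lem:local} give
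\begin{equation}\label{eq:w}
|\E w|\le C\eps^2,\qquad\|w\|_4\le C\eps^{3/2},\qquad\|w\|_p\le Cp\eps .
\end{equation}
The function $\phi(z)=(\eps^2+|z|^2)^{1/2}$ is $1$-Lipschitz and its Hessian is bounded by $1/\eps$. Put $f=\phi(z)$ and $f'=(\eps^2+d(X_\ell,Z_h)^2)^{1/2}$. On the event $\rho\le r$, Lemma~\ref{lem:jacobi} therefore yields
\begin{equation}\label{eq:step}
f'\le f+A+C(\eps+\rho^2)f,
\end{equation}
where
\[
A=\nabla\phi(z)\cdot w+2\min\{|w|,|w|^2/\eps\}+C_1\rho^2|w|+C_1\rho^4 .
\]
Choose $C_1$ so large that $C_1r^4\ge1+\diam M$. On the event $\rho>r$ we then have $A\ge1+\diam M\ge f'$, so~\eqref{eq:step} holds everywhere.

Since $\rho$ is bounded and $\|\rho^2\|_p\le Cp\eps$, the variable $A$ satisfies the three bounds in~\eqref{eq:w}. From $e^t\le1+t+t^2e^{|t|}$ we get, for $0<\lambda\le\lambda_0$ with $\lambda_0$ small,
\[
\E e^{2\lambda A/\eps}\le1+C\eps+C\eps^{-2}\|A\|_4^2\bigl(\E e^{4\lambda|A|/\eps}\bigr)^{1/2}\le1+C\eps .
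\]
Moreover, $\E e^{c(1+\rho^2/\eps)}\le2$, so Jensen's inequality gives $\E e^{t(1+\rho^2/\eps)}\le2^{t/c}$ for $0\le t\le c$. Because $f\le1+\diam M$, this applies to $t=2C\lambda f$ once $\lambda_0$ is small enough. By~\eqref{eq:step} and Cauchy--Schwarz, there is a constant $C_2$ with
\[
\E e^{\lambda f'/\eps}\le(1+C_2\eps)\,e^{\lambda(1+C_2\eps)f/\eps}\qquad(0<\lambda\le\lambda_0).
\]
Let $f_j$ be the value of $f$ after $j$ blocks and $\lambda_j=\lambda_0(1+C_2\eps)^{-j}$. Since $f_0=\eps$, induction gives $\E e^{\lambda_jf_j/\eps}\le e^{\lambda_0}(1+C_2\eps)^j$. Hence $\E e^{cf_j/\eps}\le C$ for all $j\le2T/\eps$, with constants depending on $T$.

Throughout the next block, the distance between walk and diffusion is at most
\[
C\Bigl(f_j+\eps\sup_{s\le\ell}|S_{\lfloor s\rfloor}-W_s|+\max_{k\le\ell}|R_k|+\sup_{s\le\ell}|R'_s|+\rho^2\Bigr).
\]
This follows from Lemma~\ref{lem:jacobi} if $\rho\le r$, and from compactness otherwise. By H\"older's inequality, the exponential of $\lambda/\eps$ times this quantity has mean at most $\ell^C$ for small $\lambda$. Summing over at most $1+2T/\eps$ blocks proves~\eqref{eq:main}.

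If $m=1$, then $M$ is a circle. Lift both processes to $\R$ using arc length. Since $Q_x(\pm1)=\operatorname{trace}Q_x$, we have $X_k=X_{k-1}+\eps\xi_k+\eps^2b(X_{k-1})+O(\eps^3)$. Let $Z_t=x_0+\eps W_{t/\eps^2}+\int_0^tb(Z_s)\,ds$ with $W$ from Proposition~\ref{prop:dyadic}. Gronwall's lemma gives $\err_T\le C\eps\bigl(1+\sup_{s\le T/\eps^2}|S_{\lfloor s\rfloor}-W_s|\bigr)$, and~\eqref{eq:main} follows from part~(iii) of that proposition.
\end{proof}

\subsection{Replacing one scale at a time}
We turn to Theorem~\ref{thm:general} and may assume $T\ge1$. Constants may now depend on $T$. Embed $M$ in a Euclidean space and extend $\sigma_0,\dots,\sigma_q$ to smooth fields with compact support.

Let $h\le2T$. A \emph{block driver} is a process $H=P+\beta$ on $[0,h]$ of the following form. The process $\beta$ consists of two independent Brownian bridges on the halves of $[0,h]$. The process $P$ is independent of $\beta$, starts at $0$, is affine on both halves, and satisfies $\|\sup|P|\|_p\le C\sqrt{ph}$. In this subsection, $\mathcal O(\delta)$ denotes a process whose uniform norm on $[0,h]$ is at most $C_p\delta$ in every $L^p$, uniformly in the starting point.

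\begin{lemma}\label{lem:block}
Let $H=P+\beta$ be a block driver. Let $\Lambda$ be either $s\mapsto s/h$ or the symmetric tent of height $1/2$ on $[0,h]$. Let $e$ be a random vector such that $(P,e)$ is independent of $\beta$ and $\|e\|_p\le C\min\{p\eps,\sqrt{ph}\}$. The flows $\Phi$ and $\Phi'$ of~\eqref{eq:sde} driven by $H$ and $H+e\Lambda$ satisfy
\begin{align}
\Phi_h(x)&=x+\sigma(x)H_h+\sum_{a,a'}(D\sigma_a\,\sigma_{a'})(x)\int_0^hH^{a'}dH^a
+h\,L\mathrm{id}(x)+\mathcal O(h^{3/2}),\label{eq:b0}\\
D\Phi_s(x)&=\Id+\sum_aD\sigma_a(x)H^a_s+\mathcal O(h),\label{eq:b1}\\
\Phi'_s(x)&=\Phi_s(x)+\sigma(x)e\,\Lambda(s)+\mathcal O(\eps\sqrt h).\label{eq:b2}
\end{align}
If $\Lambda$ is the tent, then there are bounded deterministic functions $k_{aa'}$ with
\begin{equation}\label{eq:b3}
\Phi'_h(x)=\Phi_h(x)+\sum_{a,a'}k_{aa'}(x)\,e^a\int_0^hH^{a'}d\Lambda+\mathcal O(\eps h).
\end{equation}
\end{lemma}

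\begin{proof}
Use the filtration of $\beta$, with $(P,e)$ known at time $0$. A Brownian bridge on $[0,\tau]$ is a Brownian motion with drift $-\beta_s/(\tau-s)$, and $\|\beta_s\|_p\le C\sqrt{p(\tau-s)}$. Thus $H$ is a Brownian motion plus a process whose total variation is at most $C\sqrt{ph}$ in $L^p$. By the Burkholder--Davis--Gundy and H\"older inequalities, It\^o integration against $H$ turns an adapted $\mathcal O(\delta)$ into $\mathcal O(\delta\sqrt h)$.

Let $Y=\Phi(x)$ and $J=D\Phi(x)$; for the differentiability of flows, see \cite[Chapter~V]{protter}. Both $J$ and $J^{-1}$ solve linear equations with bounded coefficients. Hence $\log(1+|J^{\pm1}|^2)$ is a constant plus integrals of bounded processes against $dH$ and $ds$, and its supremum is sub-Gaussian. So $J^{\pm1}=\mathcal O(1)$.

Let $\phi_s$ be a polynomial in the entries of $J_s^{\pm1}$ whose coefficients are functions of $Y_s$ that are bounded together with all their derivatives. It\^o's formula gives $d\phi=\sum_a\phi^a\,dH^a+\phi^0ds$ with $\phi^0,\dots,\phi^q$ of the same kind. Applying it once more to the $\phi^a$, we obtain
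\begin{equation}\label{eq:expand}
\phi_s=\phi_0+\sum_a\phi^a_0H^a_s+\mathcal O(h),
\end{equation}
where the $\phi_0^a$ are bounded deterministic functions of $x$. This gives~\eqref{eq:b1}. Inserting it into $dY=\sigma(Y)\,dH+L\mathrm{id}(Y)\,ds$ gives~\eqref{eq:b0}.

For $\theta\in[0,1]$, the process $H+\theta e\Lambda$ is again a block driver. Let $Y$ and $J$ now refer to it. By variation of constants,
\[
\partial_\theta Y_s=J_s\sum_ae^a\int_0^sJ_t^{-1}\sigma_a(Y_t)\,d\Lambda(t).
\]
Expand the integrand by~\eqref{eq:expand}, and use that $J=\Id+\mathcal O(\sqrt h)$ and that $\Lambda$ has total variation $1$. Integration over $\theta$ gives~\eqref{eq:b2}. For the tent, $\int_0^hd\Lambda=\int_0^h\Lambda\,d\Lambda=0$, and the same expansion gives~\eqref{eq:b3}.
\end{proof}

Errors on consecutive blocks are summed by the following form of Milstein's classical argument~\cite{mt}.

\begin{lemma}\label{lem:milstein}
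Let $(F_i,F'_i)$ be independent pairs of random maps, and let $x_i=F_i(x_{i-1})$ and $y_i=F'_i(y_{i-1})$ with $y_0=x_0$. Suppose that for all $x,y$ in the respective domains, $\Xi=F_i(x)-F'_i(y)-(x-y)$ satisfies
\[
\|\Xi\|_p\le C_p\sqrt h\,(|x-y|+\eps),\qquad|\E\Xi|\le Ch\,(|x-y|+\eps).
\]
Then $\|\max_{i\le2T/h}|x_i-y_i|\|_p\le C_p\eps$.
\end{lemma}

\begin{proof}
Split the increments of $x_i-y_i$ into conditional means and martingale differences. For $kh\le2T$, the Burkholder, Minkowski, and Cauchy--Schwarz inequalities give
\[
\bigl\|\max_{i\le k}|x_i-y_i|\bigr\|_p^2\le C_ph\sum_{i<k}\bigl(\|x_i-y_i\|_p^2+\eps^2\bigr).
\]
Now apply the discrete Gronwall lemma.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:general}]
Use the coupling of Proposition~\ref{prop:dyadic}, and choose $n=2^K$ with $T\le n\eps^2<2T$. For $0\le j\le K$ and $0\le s\le n$ put
\[
W^{(j)}_s=W_s+\frac sn(S_n-W_n)+\sum_{I\subset(0,n],\ |I|>2^j}e_I\Lambda_I(s).
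\]
By~\eqref{eq:schauder}, on an interval $I$ of length $2^j$ this path is an affine function with increment $S(I)$ plus the Brownian bridge $\sum_{I'\subset I}G_{I'}\Lambda_{I'}$. By Proposition~\ref{prop:dyadic}(i), the increments of $\eps W^{(j)}_{t/\eps^2}$ on these intervals form i.i.d.\ block drivers with $h=2^j\eps^2$ and $\E H_h=0$.

Let $Y^{(j)}$ solve~\eqref{eq:sde} from $x_0$ with the driver $\eps W^{(j)}_{t/\eps^2}$. A solution is adapted to its driver, and its stochastic integrals are limits of Riemann sums. It therefore does not depend on the filtration in which the driver is regarded as a semimartingale. We pass from $Z$ to $X$ through $Y^{(K)},\dots,Y^{(0)}$.

\emph{The coarsest scale.} Apply~\eqref{eq:b2} to the driver $\eps W_{t/\eps^2}$ with $h=n\eps^2$, $\Lambda(s)=s/h$, and $e=\eps(S_n-W_n)$. Its hypotheses hold by Proposition~\ref{prop:dyadic}(i) and~(ii). This gives $\|\sup|Y^{(K)}-Z|\|_p\le C_p\eps$.

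\emph{Intermediate scales.} Let $1\le j\le K$ and $h=2^j\eps^2$. On the block corresponding to $I$, the drivers of $Y^{(j)}$ and $Y^{(j-1)}$ are $H$ and $H+e\Lambda$, where $e=\eps e_I$ and $\Lambda$ is the tent. These pairs are i.i.d.\ over the blocks and satisfy the hypotheses of Lemma~\ref{lem:block}. Since $H_s=\eps S(I)s/h+\eps G_I\Lambda(s)+\beta_s$,
\[
\int_0^hH\,d\Lambda=-\frac\eps4S(I)+\int_0^h\beta\,d\Lambda .
\]
The process $\beta$ is centered and independent of $e$, and $\E[e_I\mid S(I)]=0$. Hence the sum in~\eqref{eq:b3} has mean zero. Thus $\Phi'_h(y)-\Phi_h(y)$ has $L^p$ norm at most $C_p\eps\sqrt h$ and mean at most $C\eps h$. Integrating~\eqref{eq:b1} along the segment from $x$ to $y$, we see that Lemma~\ref{lem:milstein} applies to $(\Phi_h,\Phi'_h)$. The values $\delta_i$ of $|Y^{(j-1)}-Y^{(j)}|$ at the starting times of the blocks therefore satisfy $\|\max_i\delta_i\|_p\le C_p\eps$.

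Within the $i$th block, \eqref{eq:b1} and~\eqref{eq:b2}, applied conditionally on the earlier blocks, give
\[
|Y^{(j-1)}-Y^{(j)}|\le C\eps|e_I|+\delta_i+\zeta_i,\qquad\|\zeta_i\|_p\le C_p\eps\sqrt h .
\]
As $p\ge2$, we have $\|\max_i\zeta_i\|_p\le(2T/h)^{1/p}C_p\eps\sqrt h\le C_p\eps$. We sum over $j$ \emph{before} taking the supremum in time, so that the terms $|e_I|$ add up to at most $\Gamma_n$. By Proposition~\ref{prop:dyadic}(iii),
\[
\bigl\|\sup|Y^{(0)}-Y^{(K)}|\bigr\|_p\le C\eps\|\Gamma_n\|_p+C_pK\eps\le C_p\,\eps\lge .
\]

\emph{The finest scale.} Let $h=\eps^2$. On one step, the driver of $Y^{(0)}$ is $\eps\xi_ks/h$ plus an independent Brownian bridge. The It\^o integrals in~\eqref{eq:b0} have mean zero. Indeed, for $a=a'$ the integral equals $\frac12\eps^2((\xi_k^a)^2-1)$. For $a\ne a'$ it equals $\frac12\eps^2\xi_k^a\xi_k^{a'}$ plus terms that each change sign with one coordinate of the bridge.

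Now compare~\eqref{eq:b0} with~\eqref{eq:taylor} for the ambient coordinates. Starting from the same point of $M$, the map $\Phi_h$ and one step of the walk differ by at most $C_p\eps^2$ in $L^p$ and by at most $C\eps^3$ in mean. By~\eqref{eq:b1} and Lemma~\ref{lem:milstein}, $\|\max_{k\le n}|X_k-Y^{(0)}_{k\eps^2}|\|_p\le C_p\eps$.

Altogether, $\|\max_{k\le n}|X_k-Z_{k\eps^2}|\|_p\le C_p\eps\lge$. The oscillation of $Z$ during one step is at most $C\sqrt{p'}\eps$ in every $L^{p'}$. Taking $p'=p+\log n$ bounds the largest of these oscillations by $C_p\eps\lge^{1/2}$ in $L^p$. Since $d$ is comparable to the ambient distance on $M$, the estimate follows.
\end{proof}

\subsection{The lower bound}
We use the argument of Erd\H{o}s and R\'enyi~\cite{er}: on some short time interval, the diffusion moves farther than a walk with bounded steps can.

\begin{proof}[Proof of Proposition~\ref{prop:lower} and of the last claim of Theorem~\ref{thm:general}]
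In both settings there is a smooth function $f$ such that $\alpha=L(f^2)-2fLf$ is positive at $x_0$. Put $\alpha_0=\alpha(x_0)/2$. By the Dambis--Dubins--Schwarz theorem,
\[
f(Z_t)=f(x_0)+B\Bigl(\int_0^t\alpha(Z_s)\,ds\Bigr)+\int_0^tLf(Z_s)\,ds
\]
for a real Brownian motion $B$. With probability tending to $1$, we have $\alpha(Z_t)\ge\alpha_0$ for all $t\le\eps$.

Fix $\kappa>0$ and let $\delta=\kappa\eps^2\lge$. Consider $\lfloor\alpha_0\eps/\delta\rfloor$ consecutive increments of $B$ over intervals of length $\delta$, starting at time $0$. They are independent, and each exceeds $\sqrt{\delta\lge}=\sqrt\kappa\,\eps\lge$ with probability at least $c(\eps/\lge)^{1/2}$. So one of them does with probability tending to $1$. In that case there are times $s<t\le\eps$ with $t-s\le\delta/\alpha_0$ and
\[
f(Z_t)-f(Z_s)\ge\sqrt\kappa\,\eps\lge-C\delta .
\]
The probability that such times exist does not depend on the coupling. Between them the walk makes at most $1+\kappa\lge/\alpha_0$ steps, each of length at most $C\eps$. As $f$ is Lipschitz,
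\[
C\,\err_T\ge\sqrt\kappa\,\eps\lge-C\delta-C\eps(1+\kappa\lge),
\]
with $C$ independent of $\kappa$. Choosing $\kappa$ small completes the proof.
\end{proof}

\subsection*{Elliptic walks without rotational symmetry}
The proof of Theorem~\ref{thm:main} uses rotational symmetry both to choose frames freely and to match endpoints. The second example in Section~\ref{sec:results} shows that exponential tails can fail for degenerate limits. In between lies the case of an elliptic limit with, say, lattice increments. There Theorem~\ref{thm:general} gives the exact order of all Wasserstein distances, but we do not know whether~\eqref{eq:main} holds. We have also not tracked how the constants depend on the dimension.

\end{document}
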